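\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{collapses}[equation]{Collapse moves}
\newtheorem{expansions}[equation]{Expansion moves}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of the deformation theorem for\\ group actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forester proved that two cocompact actions of a group on simplicial trees are joined by finitely many collapse and expansion moves exactly when they have the same elliptic subgroups. We give a short combinatorial proof, with no assumption on the group or the stabilizers. After leaves are attached to the first tree, it maps to the second with an equivariant section on vertices. The section provides an integer that folding decreases, and it shows that each fold is one expansion followed by collapses.

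We also recover the characterizations by quasi-isometries and by length functions, and give a short proof of Forester's rigidity theorem for strongly slide-free trees.
\end{abstract}

\section{Introduction}

Let $G$ be any group. A \emph{$G$--tree} is a simplicial tree on which $G$ acts without inversions. Forester \cite{F} compared such trees by means of two moves, modelled on the isomorphism $A \ast_C C \cong A$. A \emph{collapse move} contracts the orbit of an edge whose endpoints lie in different orbits and whose stabilizer equals that of one endpoint. An \emph{expansion move} undoes a collapse, and a finite sequence of these moves is an \emph{elementary deformation}. This paper gives a simpler proof of his criterion for the existence of such a deformation.

The statement needs a few terms. A $G$--tree $X$ is \emph{cocompact} if its quotient graph is finite. A subgroup is \emph{elliptic} in $X$ if it fixes a vertex. The \emph{length function} is $\ell_X(\gamma) = \min_x d(x,\gamma x)$, where $x$ runs over the vertices and edges have length one. The coarse notions are recalled in Section~\ref{geomsec}.

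\begin{theorem}[Forester {\cite[Theorem 1.1]{F}}] \label{main}
For cocompact $G$--trees $X$ and $Y$, consider these conditions.
\begin{enumerate}
\item Some elementary deformation takes $X$ to $Y$.
\item A subgroup of $G$ is elliptic in $X$ exactly when it is elliptic in $Y$.
\item $X$ admits a coarsely equivariant quasi-isometry to $Y$.
\item $\ell_X$ and $\ell_Y$ have the same zero set.
\end{enumerate}
The first three are equivalent. All four are equivalent when the vertex stabilizers of both trees are finitely generated.
\end{theorem}

Nearly all of the difficulty lies in (b)$\Rightarrow$(a). Our proof of it consists of Lemmas \ref{degenerate} and \ref{fold}, Proposition \ref{split}, and the construction that follows that proposition. It quotes no earlier result.

Forester's second theorem concerns \emph{reduced} trees, those on which no collapse move is possible. A $G$--tree is \emph{minimal} if it has no proper invariant subtree. It is \emph{strongly slide-free} if it is minimal and any two oriented edges with the same initial vertex and nested stabilizers lie in one orbit.

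\begin{theorem}[Forester {\cite[Theorem 1.2]{F}}] \label{rigid}
Suppose that an elementary deformation takes a strongly slide-free $G$--tree $X$ to a reduced $G$--tree $Y$. Then there is exactly one $G$--isomorphism between $X$ and $Y$.
\end{theorem}

The statement in \cite{F} assumes cocompactness, which the proof below does not use. Together the two theorems give \cite[Corollary 1.3]{F}: a cocompact strongly slide-free $G$--tree is the only reduced cocompact $G$--tree with its elliptic subgroups.

\medskip

We know of two earlier proofs of (b)$\Rightarrow$(a). The original one uses folding, as developed by Stallings, Bestvina and Feighn, Dunwoody and others \cite{St,BF,D}. An equivariant map need not be a finite product of folds, so Forester uses multi-folds and introduces parabolic folds, which are performed at an end of the tree. He proves factorization results for both, and converts the folds into elementary moves type by type. The second proof is due to Guirardel and Levitt \cite[Theorem 6.6]{GL}, who work with minimal actions of finitely generated groups. They apply Skora's continuous deformation of morphisms to get a path of metric trees. They show that this path meets only finitely many cones of the deformation space, and conclude by a connectedness argument in that space.

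We also fold, but we first change the map. For each vertex $y$ of $Y$ we attach to $X$ a leaf $s(y)$ with the same stabilizer as $y$, and we choose $f\colon X \to Y$ so that $f(s(y)) = y$. Every identification made by $f$ then follows from identifying $x$ with $sf(x)$, for one vertex $x$ in each orbit. So we can induct on the finite sum
\[ \sum_x d(x, sf(x)). \]
The section $s$ also shows at once that any edge which $f$ sends to a point admits a collapse move. This disposes of all types of folds together. Ends, hyperbolic axes, metric deformations and topologies on spaces of trees play no part.

The added leaves and this induction are what we believe to be new. Folding along a path until its endpoints meet is standard \cite{St,BF}, and viewing a fold as an expansion followed by collapses is familiar from Outer space. Lemma \ref{degenerate} is a form of \cite[Remark 3.7]{GL}, and Lemma \ref{fold} plays the role of \cite[Proposition 3.16]{F}. Our sum is related to the boundedness of point preimages used in \cite[Remark 3.9]{GL}. Dicks and Dunwoody \cite{DD} used equivariant retractions of vertex sets, and paths from a vertex towards the retract, to guide slides and collapses. Their aim was to build a tree on a given retract, under a hypothesis on stabilizers.

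For Theorem \ref{rigid} we keep Forester's plan of finding a structure that survives every move. We replace his telescopings by the mere existence of a map onto $X$ that contracts an invariant set of edges. The one step that needs an argument exchanges two edge orbits, in the manner of the Whitehead moves of Clay and Forester \cite{CF}, who also derive rigidity from such moves. Guirardel \cite{G} gave a different short proof, which starts directly from the elliptic subgroups, and Levitt \cite{L} extended it to a characterization of rigid trees.

\section{Basic facts about $G$--trees}

Edges are oriented. An edge $e$ runs from $\partial_0 e$ to $\partial_1 e$ and has reverse $\overline e$. The absence of inversions means that $\overline e \notin Ge$. We write $V(X)$ for the vertex set, $E_0(v)$ for the set of edges with initial vertex $v$, and $G_x$ for the stabilizer of a vertex or edge $x$. An element that fixes two vertices $x$ and $x'$ fixes the segment $[x,x']$ pointwise. We identify $G$--trees that are equivariantly isomorphic.

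\begin{definition}
A \emph{vertex map} $f\colon X \to Y$ between $G$--trees is an equivariant function $V(X) \to V(Y)$. It is \emph{simplicial} if it sends adjacent vertices to adjacent or equal vertices, that is, if it does not increase distances. An edge whose endpoints have the same image is \emph{degenerate}. A \emph{section} of $f$ is a vertex map $s\colon Y \to X$ with $fs = \id$. A section is not required to be simplicial.
\end{definition}

\begin{lemma} \label{maps}
If every vertex stabilizer of $X$ is elliptic in $Y$, then there is a vertex map $X \to Y$.
\end{lemma}

\begin{proof}
For one vertex $x$ in each orbit, pick $y \in V(Y)$ fixed by $G_x$, and send $\gamma x$ to $\gamma y$.
\end{proof}

The next two classical facts are needed only for conditions (c) and (d).

\begin{proposition}[Serre {\cite[I.4.3 and I.6.5]{S}}] \label{serre}
Let $X$ be a $G$--tree and $H$ a subgroup of $G$.
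\begin{enumerate}
\item $H$ is elliptic if and only if its orbits in $X$ are bounded.
\item If $H$ is finitely generated and each of its elements fixes a vertex, then $H$ is elliptic. \qed
\end{enumerate}
\end{proposition}

\section{Moves and folds}

We describe the two moves precisely, and then use them to carry out a fold. Each move removes or adds one orbit of vertices and one orbit of unoriented edges, so it preserves cocompactness.

\begin{collapses} \label{collapse}
An edge $e$ of $X$ is \emph{collapsible} if $G_e = G_{\partial_0 e}$ and $\partial_1 e \notin G\partial_0 e$. The move contracts every translate of $e$ to a point. The quotient map is simplicial and surjective, and any simplicial map for which $e$ is degenerate descends to a simplicial map on the quotient.

A vertex of $G\partial_0 e$ is the initial vertex of exactly one edge of $Ge$ and the terminal vertex of none. The contracted subtrees are therefore stars centred at the vertices of $G\partial_1 e$, and the new tree has $V(X) - G\partial_0 e$ as its $G$--set of vertices. Since $G_{\partial_0 e} \subseteq G_{\partial_1 e}$, the elliptic subgroups do not change.
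\end{collapses}

\begin{expansions} \label{expand}
Take a vertex $v$, a subgroup $H \subseteq G_v$, and a set $S \subseteq E_0(v)$ such that
\begin{equation} \label{block}
\gamma S = S \ \text{ for } \gamma \in H, \qquad
\gamma S \cap S = \varnothing \ \text{ for } \gamma \in G_v - H.
\end{equation}
Add an orbit of vertices $Gm$ with $G_m = H$. For each $\gamma \in G$, join $\gamma m$ to $\gamma v$ by an edge, and make $\gamma m$ the initial vertex of the edges in $\gamma S$. This is well defined by \eqref{block}. Each vertex of $Gv$ has been replaced by a star, so the result is a $G$--tree. The edge from $m$ to $v$ is collapsible, and collapsing it gives back $X$. We call this the \emph{expansion along $(v,H,S)$}.

Taking $S = \varnothing$ attaches an orbit of leaves with stabilizer $H$. Taking $S = \{e\}$ and $H = G_e$ subdivides the edges of $Ge$.
\end{expansions}

\begin{lemma} \label{degenerate}
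Let $f\colon X \to Y$ be a simplicial map with a section $s$. If $e$ is a degenerate edge, then $e$ or $\overline e$ is collapsible.
\end{lemma}

\begin{proof}
Let $y$ be the image of $e$, and orient $e$ so that it points towards $z = s(y)$. Suppose that $\gamma\,\partial_0 e$ is an endpoint of $e$. Applying $f$ gives $\gamma y = y$, and so $\gamma z = z$. The endpoints of $e$ are at different distances from $z$, so $\gamma$ fixes $\partial_0 e$. It then fixes $[\partial_0 e, z]$, which contains $e$. This proves both $\partial_1 e \notin G\partial_0 e$ and $G_{\partial_0 e} = G_e$.
\end{proof}

\begin{lemma}[Folding Lemma] \label{fold}
Let $f\colon X \to Y$ be a simplicial map with a section, where $X$ is cocompact. Let $a,b \in V(X)$ satisfy $f(a) = f(b)$ and $d(a,b) \leq 2$. Then $f$ is a composition of simplicial maps
\[ X \xrightarrow{\ q\ } X' \xrightarrow{\ f'\ } Y \]
such that $q$ is onto $V(X')$, $q(a) = q(b)$, and an elementary deformation takes $X$ to $X'$.
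\end{lemma}

\begin{proof}
By Lemma \ref{degenerate}, an orbit of degenerate edges can be removed by a collapse move. The map $f$ descends, and it still has a section, namely the old section followed by the quotient map. So finitely many collapse moves contract all degenerate edges. This proves the lemma when $f$ is constant on $[a,b]$.

Otherwise $a$ and $b$ have a common neighbour $v$, and $f(v)$ is adjacent to $y = f(a) = f(b)$. Put
\[ H = G_v \cap G_y, \qquad S = \{\, e \in E_0(v) \mid f(\partial_1 e) = y \,\}. \]
For $\gamma \in G_v$ the set $\gamma S$ has the same description with $\gamma y$ in place of $y$, so \eqref{block} holds. Let $W$ be the expansion along $(v,H,S)$, and extend $f$ to $W$ by $f(\gamma m) = \gamma y$.

In $X$, all edges of $S$ map to the same edge of $Y$. As $Y$ has no inversions, no edge of $S$ has its reverse in $GS$. Thus the expansion moves the initial vertex of each $e \in S$ to $m$ and leaves its terminal vertex alone, so that $e$ becomes degenerate. The new edge from $m$ to $v$ maps to the edge from $y$ to $f(v)$. Hence $f\colon W \to Y$ is simplicial, and it has the same section as before.

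Contract all degenerate edges of $W$ as in the first paragraph. This factors $f$ as $W \xrightarrow{\pi} X' \xrightarrow{f'} Y$. Let $q$ be the restriction of $\pi$ to $V(X)$. We have
\[ q(\partial_1 e) = \pi(m) \qquad \text{for all } e \in S. \]
It follows that $q(a) = q(b)$, that $q$ is onto, and that $d(q(v), q(\partial_1 e)) \leq 1$ for $e \in S$. Apart from the edges of $GS$ and their reverses, every edge of $X$ has the same endpoints in $W$. So $q$ is simplicial.
\end{proof}

\section{The deformation theorem}

This section proves the parts of Theorem \ref{main} that involve conditions (a), (b) and (d).

\begin{theorem} \label{deform}
An elementary deformation joins two cocompact $G$--trees exactly when their elliptic subgroups agree.
\end{theorem}

\begin{corollary} \label{length}
Two cocompact $G$--trees with finitely generated vertex stabilizers are joined by an elementary deformation exactly when their length functions have the same zero set.
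\end{corollary}

\begin{proof}
The elliptic subgroups determine the zero set, since $\ell_X(\gamma) = 0$ means that $\langle \gamma \rangle$ is elliptic. Conversely, if the zero sets agree, then each vertex stabilizer of either tree is elliptic in the other by Proposition \ref{serre}(b). Now apply Theorem \ref{deform}.
\end{proof}

We first prove the theorem in the presence of a section.

\begin{proposition} \label{split}
Let $f\colon X \to Y$ be a simplicial map with a section $s$, where $X$ is cocompact. Then an elementary deformation takes $X$ to $Y$.
\end{proposition}

\begin{proof}
Choose vertices $x_1, \dots, x_k$ meeting every orbit of $V(X)$, with repetitions allowed. We induct on
\[ N = \sum_{i=1}^k d(x_i, sf(x_i)). \]
If $N = 0$ then $sf = \id$ by equivariance, so $f$ is bijective on vertices. It embeds $X$ as a subtree containing every vertex of $Y$, and is therefore an isomorphism.

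If $N > 0$, choose $j$ with $x_j \neq sf(x_j)$. These two vertices have the same image under $f$. So the segment $[x_j, sf(x_j)]$ contains distinct vertices $a,b$ with $f(a) = f(b)$ and $d(a,b) \leq 2$. Otherwise its image would be a nontrivial closed edge path without backtracking in the tree $Y$.

Take $X'$, $q$ and $f'$ from Lemma \ref{fold}. Then $s' = qs$ is a section of $f'$, and the vertices $x_i' = q(x_i)$ meet every orbit of $V(X')$. Moreover
\[ d(x_i', s'f'(x_i')) \ = \ d\bigl(q(x_i), q(sf(x_i))\bigr) \ \leq \ d(x_i, sf(x_i)). \]
The inequality is strict for $i = j$, because $q$ identifies two distinct vertices of that segment. By induction an elementary deformation takes $X'$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
The moves preserve elliptic subgroups, by \ref{collapse}. Conversely, let $X$ and $Y$ be cocompact with the same elliptic subgroups. Lemma \ref{maps} gives a vertex map $f\colon X \to Y$. We expand $X$ in two stages, extending $f$ as we go.

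First, for one vertex $y$ in each orbit of $V(Y)$, choose $v \in V(X)$ fixed by $G_y$ and expand along $(v, G_y, \varnothing)$. The new leaf $m$ has $G_m = G_y$, so we may set
\[ f(\gamma m) = \gamma y, \qquad s(\gamma y) = \gamma m. \]
After these finitely many expansions, $s$ is a section of $f$.

Second, take one edge $e$ from each orbit of unoriented edges, including the new ones. If the segment $[f(\partial_0 e), f(\partial_1 e)]$ has length $n \geq 2$, subdivide $e$ and its translates into $n$ edges. Send the new vertices of $e$, in order, to the interior vertices of that segment. This extends equivariantly because $G_e$ fixes the segment.

After finitely many expansions in all, $f$ is simplicial and has a section. Proposition \ref{split} completes the proof.
\end{proof}

\begin{remark}
The proof also gives the control of edge groups in \cite[Theorem 6.6(2)]{GL}. In the first stage, if $f(v) = y$ already, omit the leaf and put $s(y) = v$. Then the stabilizer of every leaf that is added fixes an edge of $Y$. So does the stabilizer $G_v \cap G_y$ of the edge added in Lemma \ref{fold}. Hence every edge stabilizer occurring in the deformation fixes an edge of $X$ or of $Y$.
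\end{remark}

\begin{remark}
As in \cite{F}, the intermediate trees need not be minimal. Suppose however that $X$ and $Y$ are minimal and that some element of $G$ fixes no vertex. Then every tree in the deformation has a unique minimal invariant subtree. Under a collapse, images and preimages of subtrees are subtrees. So the minimal subtree maps onto the minimal subtree, by a collapse move or an isomorphism. Passing to these subtrees gives a deformation through minimal trees.
\end{remark}

\section{Local rigidity}

We now prove Theorem \ref{rigid}. No tree in this section is assumed to be cocompact.

\begin{definition} \label{projdef}
A simplicial map $h\colon W \to X$ is a \emph{projection} if each edge of $X$ is the image of exactly one edge of $W$. A nondegenerate edge then has the same stabilizer as its image. Also, if $h(x) = h(x')$ then $h$ is constant on $[x,x']$, because the image of this segment is a closed path in a tree that crosses no edge twice.
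\end{definition}

The following observation is from \cite[Section 5]{F}; we include its proof.

\begin{lemma} \label{proper}
If $X$ is strongly slide-free and $u \in V(X)$, then $G_u$ fixes no vertex other than $u$. Hence the identity is the only vertex map $X \to X$.
\end{lemma}

\begin{proof}
Otherwise $G_u = G_e$ for some $e \in E_0(u)$. Every $e' \in E_0(u)$ then has $G_{e'} \subseteq G_e$, and so lies in $G_u e = \{e\}$. Thus $u$ is a leaf. Its neighbour is not in $Gu$, since $e$ is not inverted. Deleting the leaves in $Gu$ now contradicts minimality.
\end{proof}

\begin{proposition} \label{persist}
Let $X$ be strongly slide-free, and let $W$ be a $G$--tree with the same elliptic subgroups. If $W$ has a projection to $X$, then so does any tree obtained from $W$ by one move.
\end{proposition}

\begin{proof}
Let $h\colon W \to X$ be a projection. For an expansion, compose $h$ with the collapse back to $W$. For the collapse of a degenerate edge, $h$ descends to a projection. It remains to treat a collapsible edge $\varepsilon$ that maps to an edge $e$, say from $u$ to $w$. We construct another projection for which $\varepsilon$ is degenerate.

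By Lemma \ref{maps} there is a vertex map $s\colon X \to W$, and $hs = \id$ by Lemma \ref{proper}. Put $z = s(u)$ and $p = \partial_0 \varepsilon$. Then
\[ G_p = G_\varepsilon = G_e \subsetneq G_u = G_z, \]
so $p \neq z$. The first edge $\eta$ of $[p,z]$ is degenerate, and $G_\eta = G_p$. Let
\[ B = \{\, b \in V(W) \mid h(b) = u \text{ and } p \in [z,b] \,\}. \]
This set contains $p$ and is preserved by $G_p$. Conversely,
\begin{equation} \label{disjoint}
\gamma B \cap B \neq \varnothing \quad \Longrightarrow \quad \gamma \in G_p.
\end{equation}
Indeed, if $b$ and $\gamma b$ lie in $B$ then $\gamma$ fixes $u$, and hence $z$. So $p$ and $\gamma p$ lie on $[z, \gamma b]$ at the same distance from $z$, and are equal.

We claim that $\eta$ and $\varepsilon$ are the only edges leaving $B$. A degenerate edge leaving $B$ must be $\eta$, by the definition of $B$. Let $\varepsilon'$ be a nondegenerate edge with initial vertex $b \in B$, and let $e' \in E_0(u)$ be its image. The group $G_{e'} = G_{\varepsilon'}$ fixes $b$ and $z$, so it fixes $p$. Thus $G_{e'} \subseteq G_e$. As $X$ is strongly slide-free, $e' = \gamma e$ for some $\gamma$, and so $\varepsilon' = \gamma\varepsilon$. Then $\gamma p = b \in B$, and \eqref{disjoint} gives $\gamma \in G_p = G_\varepsilon$. Hence $\varepsilon' = \varepsilon$, as claimed.

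No edge joins two different translates of $B$. Such an edge would lie in $G\eta \cup G\varepsilon$ together with its reverse. This is impossible, because there are no inversions and $\eta$ is degenerate while $\varepsilon$ is not.

Define $h'$ to be $\gamma w$ on each $\gamma B$, and to agree with $h$ elsewhere. This is a well defined vertex map, by \eqref{disjoint} and the inclusion $G_p \subseteq G_w$. Edges inside a translate of $B$ stay degenerate, and edges that miss all translates keep their images. Up to translation and reversal, the only other edges are $\varepsilon$ and $\eta$. Now $\varepsilon$ is degenerate, and $\overline\eta$ maps to $e$ in its place. Since $G_\eta = G_e$, the map $h'$ is a projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The identity of $X$ is a projection, and moves preserve elliptic subgroups. Applying Proposition \ref{persist} along the deformation gives a projection $h\colon Y \to X$. It has a section, by Lemmas \ref{maps} and \ref{proper}, so it is onto. As $Y$ is reduced, Lemma \ref{degenerate} shows that no edge is degenerate. Hence $h$ is injective by \ref{projdef}, and is an isomorphism. It is unique by Lemma \ref{proper}.
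\end{proof}

\section{Coarse geometry} \label{geomsec}

Only condition (c) of Theorem \ref{main} is left, and the argument for it is standard.

\begin{definition}
A function $\phi\colon X \to Y$ between $G$--trees, viewed as metric spaces, is a \emph{quasi-isometry} if, for some $K \geq 1$ and $C > 0$, its image is $C$--dense and
\[ K^{-1} d(x,x') - C \ \leq \ d(\phi(x), \phi(x')) \ \leq \ K d(x,x') + C \]
for all $x,x'$. It is \emph{coarsely equivariant} if $d(\phi(\gamma x), \gamma\phi(x))$ is bounded independently of $x$ and $\gamma$.
\end{definition}

\begin{theorem} \label{qi}
A coarsely equivariant quasi-isometry between cocompact $G$--trees $X$ and $Y$ exists exactly when their elliptic subgroups agree.
\end{theorem}

\begin{proof}
Let $\phi$ be such a function, $H$ a subgroup, and $x \in X$. The orbit $Hx$ is bounded if and only if $\phi(Hx)$ is, and $\phi(Hx)$ is at finite Hausdorff distance from $H\phi(x)$. By Proposition \ref{serre}(a), $H$ is elliptic in both trees or in neither.

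Conversely, if the elliptic subgroups agree, Lemma \ref{maps} gives vertex maps $f\colon X \to Y$ and $g\colon Y \to X$. There are finitely many orbits of edges, so both maps are $K$--Lipschitz for some $K \geq 1$. There are finitely many orbits of vertices, so $gf$ and $fg$ move vertices by at most some constant $C$. Thus $f(V(X))$ is $C$--dense in $V(Y)$, and
\[ d(x,x') \ \leq \ d(gf(x), gf(x')) + 2C \ \leq \ K\, d(f(x), f(x')) + 2C. \]
Extending $f$ linearly over the edges gives an equivariant quasi-isometry.
\end{proof}

Theorem \ref{deform}, Corollary \ref{length} and Theorem \ref{qi} together prove Theorem \ref{main}.

\end{document}
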